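\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}\newcommand{\fr}{\mathfrak r}\newcommand{\fC}{\mathfrak C}
\newcommand{\ub}{\bar{\mathfrak u}}
\newcommand{\calO}{\mathcal O}\newcommand{\calN}{\mathcal N}
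\newcommand{\calI}{\mathcal I}\newcommand{\calA}{\mathcal A}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\IW}{{}^I W}
\newcommand{\Eu}{{\textstyle\bigwedge\nolimits^\bullet}}
\DeclareMathOperator{\stab}{stab}\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Attr}{Attr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\mx}{max}

\title[Stable envelopes for arbitrary nilpotent elements]
{On the K-theory stable envelopes attached to an arbitrary nilpotent element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Su, Zhao and Zhong described the K-theoretic stable basis of the Springer resolution by means of the affine Hecke algebra, and computed its restrictions to the fixed points. We extend both results to the Slodowy variety of an arbitrary nilpotent element. There the torus fixed points are in general not isolated, and the stable envelope is a correspondence rather than a basis. For every torus centralizing the $\mathfrak{sl}_2$-triple, every chamber and every alcove, we write this correspondence as an explicit braid applied to one closed attracting set. This identifies stable envelopes with Kazhdan--Lusztig induction. We deduce a restriction formula with values in the localized Hecke algebra of a Levi subgroup, and we treat all partial flag varieties as well. As an application, we show that the geometric $R$-matrices are the intertwining operators between parabolically induced representations of the dual $p$-adic group, normalized by local $L$-factors.
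\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Stable envelopes were introduced by Maulik and Okounkov \cite{MO19}. Let a torus $A$ act on a symplectic resolution $X$, preserving the symplectic form. The K-theoretic stable envelope \cite{OS22} is a class on $X\times X^A$ which depends on a chamber, a polarization and a slope. If $X^A$ is finite, it amounts to a basis of the localized K-theory of $X$.

For $X=T^*G/B$ and the maximal torus, Su, Zhao and Zhong \cite[Theorems 1.1 and 1.2]{SZZ20} proved that the Hecke algebra generates this basis from the class of one cotangent fiber, when the slope lies in the fundamental alcove or its negative. They derived a restriction formula, and they related the basis to the unramified principal series of the dual $p$-adic group. Other slopes were treated in \cite{SZZ21} and by Koncki and Weber \cite{KW23}. Elliptic analogues can be found in \cite{RW20,LXZ25}.

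From the viewpoint of Kazhdan and Lusztig \cite{KL87}, the Springer resolution belongs to the nilpotent element $0$. The remaining standard modules of the affine Hecke algebra come from the Slodowy varieties of the other nilpotent elements $e$. Hikita \cite[\S2]{H20} pointed out the need for an analogue of the formula of \cite{SZZ20} when $e$ is regular in a Levi subalgebra. For all other $e$ there is a further difficulty: the fixed locus of any torus in the centralizer has positive dimension, and its K-theory need not be generated by tautological classes. So calculations with a fixed point basis are no longer available. For non-isolated fixed loci, one has the general existence theory of Okounkov \cite{O21}, and constructions for quiver varieties \cite{AO21,COZZ}, which cover type $A$. In the other classical types, cohomological stable envelopes were studied through involutions of quiver varieties \cite{Li19,N25}.

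In this paper we compute the stable envelopes for all $e$ in all types. Let $X$ be the Slodowy variety of $e$, let $A\subset G$ be any torus centralizing an $\mathfrak{sl}_2$-triple through $e$, and put $L=Z_G(A)$. Then $X^A$ consists of copies $F_w$ of the Slodowy variety $X_L$ of $e$ in $L$. They are indexed by the set $\IW$ of minimal representatives of $W_I\backslash W$, where $W_I$ is the Weyl group of $L$. The attracting set of $F_1$ is closed, and it defines a map $\iota:K_T(X_L)\to K_T(X)$, where $T=A\times\bbC^*$. The affine Hecke algebra $\bbH$, with generators $\tau_\al$ and $\theta_\nu$, acts on $K_T(X)$. Let $\nabla_-$ be the negative of the fundamental alcove. If $\la$ lies in the alcove $\nu+x\nabla_-$, with $\nu$ in the root lattice and $x\in W$, put $b(\la)=q^{\ell(x)/2}\theta_\nu(\tau_{x^{-1}})^{-1}$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro1}
For all $e$, all $A$, every chamber and every alcove, the stable envelope of $F_w$ is the correspondence
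\[\stab^\la(w)=b(\la)\,b(w\la)^{-1}\circ\iota .\]
In particular, $\stab^\la(w)=q^{-\ell(w)/2}\tau_{w^{-1}}\circ\iota$ for $\la\in\nabla_-$.
\end{theorem}

The maps $\tau_{w^{-1}}\circ\iota$ are the ones which occur in the induction theorem of Kazhdan and Lusztig \cite{KL87,Lus99}. Theorem \ref{thm:intro1} therefore says that this induction is a stable envelope. It also gives the exact set of walls and the wall-crossing formula (Corollary \ref{cor:wall}). The main step of the proof is Lemma \ref{lem:tau}: near a fixed component, a generator of $\bbH$ either mixes it with one other component, or acts on it as a generator of the Hecke algebra $\bbH_L$ of $L$. The second alternative, which does not occur in \cite{SZZ20}, leaves all $A$-degrees unchanged.

The restriction of a stable envelope to a fixed component is an operator on $K_T(X_L)$. We give two closed formulas for it. The following one is for the opposite chamber.

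\begin{theorem}[Theorem \ref{thm:res}]\label{thm:intro2}
With the subword sums $\kappa^\la_{y,v}$ of \eqref{eq:kappa} and the scalar $d^-$ of \eqref{eq:dminus}, we have
\[\stab^\la_-(w)|_{F_v}=d^-\sum_{x\in W_I}\kappa^\la_{xw,v}\;b(xw\la)\,b(w\la)^{-1},\qquad v,w\in\IW.\]
Here each $b(xw\la)b(w\la)^{-1}$ lies in $\bbH_L$.
\end{theorem}

In Theorem \ref{thm:par} we obtain the stable envelopes and their restrictions for the Slodowy varieties in every $T^*G/P$. The formula involves a division by a Poincar\'e polynomial, and we prove that this division is possible in integral K-theory.

As an application, we compute the $R$-matrices which compare two chambers (Theorem \ref{thm:R}). They are the standard intertwining operators of the dual $p$-adic group, multiplied by a monomial and a ratio of local $L$-factors (Corollary \ref{cor:padic}). The $L$-factors come from the Euler classes of the slice. This extends the comparison in \cite{SZZ20} from the principal series to representations induced from any Levi subgroup.

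Our slopes are those pulled back from $G/P$. For $P=B$ and $\fg$ simple, they exhaust $H^2(X,\bbR)$ except for an explicit list of orbits in the non-simply-laced types \cite[Theorem 1.3]{LNSS12}. We do not treat the additional slopes which exist for those orbits, or which may exist for $P\neq B$.

The paper is organized as follows. Section \ref{sec:def} contains the definition of the stable envelopes, and Section \ref{sec:rig} contains the rigidity arguments. In Section \ref{sec:hecke} we restrict the Hecke action to the fixed locus. Theorems \ref{thm:intro1} and \ref{thm:intro2} are proved in Sections \ref{sec:alg} and \ref{sec:res}. Section \ref{sec:par} deals with partial flag varieties, and Section \ref{sec:padic} with $R$-matrices and $p$-adic groups.

\section*{Notations}
Let $G$ be a connected complex reductive group with simply connected derived group. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\fg$, possibly zero. Let $A\subset G$ be a torus centralizing it, and $L=Z_G(A)$. Let $C\supset A$ be a diagonalizable subgroup of $G$ centralizing the triple, and $T=C\times\bbC^*$. Until \S\ref{subsec:padic}, the reader may take $C=A$.

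The standard character of $\bbC^*$ is $q^{1/2}$. The group $\bbC^*$ scales cotangent fibers by $q^{-1}$, and $T$ acts through the map $(c,z)\mapsto(cz^h,z)\in G\times\bbC^*$. Subquotients of $\fg$ are $T$-modules through $\mathrm{Ad}(cz^h)$, so moment maps take values in $q^{-1}\fg$. Superscripts $e$ and $f$ denote centralizers.

A chamber is a component of the complement, in $X_*(A)_\bbR$, of the hyperplanes defined by the weights of $\fg/\fl$. Fix any chamber, call it $+$, and pick a cocharacter $\sigma$ in it. Let $\fu$ and $\ub$ be the sums of the positive and of the negative weight spaces of $\sigma$ in $\fg$, and let $Q=LU$ be the parabolic subgroup with $\fq=\fl\oplus\fu$. Choose a maximal torus of $L$, with character lattice $\La$, and a Borel subgroup $B_L\subset L$ containing it. The roots of $B=B_LU$ form the set $\Sigma^+\subset\Sigma$ of positive roots. Let $\Pi$ be the set of simple roots, and $I\subset\Pi$ the set of those in $L$.

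For $J\subset\Pi$ we have the usual $P_J$, $W_J$ and $\Sigma_J$. Put $W_J(q)=\sum_{x\in W_J}q^{\ell(x)}$. Let $\IW^J$ be the set of minimal representatives of $W_I\backslash W/W_J$, with the Bruhat order, and $\IW=\IW^\emptyset$. We use the following facts \cite[\S2.1]{GP00}.
\begin{itemize}
\item If $v\in\IW$ and $\al\in\Pi$, then either $v\al\in I$, or $v\al\notin\Sigma_I$ and $vs_\al\in\IW$. The latter holds whenever $vs_\al<v$.
\item If $w\in\IW^J$ and $I(w):=I\cap wJ$, then $\Sigma_I\cap w\Sigma_J=\Sigma_{I(w)}$ and $\IW\cap W_IwW_J\subset wW_J$.
\end{itemize}

We write $K_T(Y)$ for the Grothendieck group of equivariant coherent sheaves. A class is supported on a closed subset $Z$ if it comes from $K_T(Z)$, or equivalently if it vanishes on $Y\setminus Z$. Put $\Eu N=\sum_k(-1)^k\bigwedge^kN^\vee$. For $\nu\in\La$, the symbol $\theta_\nu$ denotes the class of $G\times^B\bbC_\nu$ or of $L\times^{B_L}\bbC_\nu$, or any pull-back of these.

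\section{Stable envelopes of Slodowy varieties}\label{sec:def}
In this section we describe the fixed loci and state the axioms.

\subsection{The fixed loci}
Identify $T^*G/P_J$ with the variety of pairs $(\fp,x)$, where $\fp$ is conjugate to $\fp_J$ and $x$ lies in the nilradical $\fn_\fp$. Let $S=e+\fg^f$. The action map $G\times S\to\fg$ is smooth \cite[\S7.4]{Sl80}, so $S$ is transversal to every equivariant map from a smooth $G$-variety to $\fg$. Hence
\[X^J=\{(\fp,x)\in T^*G/P_J\mid x\in S\}\]
is a smooth $T$-variety, proper over $S$. Its normal bundle in $T^*G/P_J$ is constant, with fiber $\calN=q^{-1}(\fg/\fg^f)\cong\fg/\fg^e$. Put $X=X^\emptyset$. The same construction for $L$ gives varieties $X_L^{I'}$ for $I'\subset I$, and $X_L$. The torus $A$ acts trivially on them.

The components of $(G/P_J)^A$ are the $L$-orbits of the points $wP_J$, $w\in\IW^J$. Let $F^J_w$ be the part of $(X^J)^A$ over the orbit of $wP_J$. We identify
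\[F^J_w\cong X_L^{I(w)},\qquad(\fp,x)\mapsto(\fp\cap\fl,x).\]
For $J\ne\emptyset$ this variety may be empty or disconnected. For $J=\emptyset$ we drop the superscript $J$. Then $F_w=X_L$ for all $w$, and $\theta_\nu|_{F_w}=\theta_{w\nu}$.

The set of points whose limit under $\sigma(z)$, $z\to0$, lies in $F_w^J$ is
\[\Leaf(w)=\{(\fp,x)\in X^J\mid x\in\fq,\ \fp\in QwP_J/P_J\}.\]
Therefore $X^J_{\le w}=\bigcup_{v\le w}\Leaf(v)$ is closed.

Put $R^J_w=w(\Sigma^+\setminus\Sigma_J)\setminus\Sigma_I$ and $\calN_-=\ub/\ub^e$. In terms of Chern roots, the repelling part of the normal bundle of $F_w^J$ has class
\[N_{w,-}=\sum_{\be\in R^J_w,\ \be>0}\theta_{-\be}+\sum_{\be\in R^J_w,\ \be<0}q^{-1}\theta_\be-\calN_- .\]

\subsection{The definition of stable envelopes}
The space $\calN$ is symplectic. We use the polarization $T^{1/2}=T(G/P_J)-\calN_--\calN_0$, where $\calN_0$ is a $T$-stable Lagrangian subspace of $\calN^A$. The choice of $\calN_0$ plays no role. Let $T^{1/2}_{\neq0}$ and $T^{1/2}_+$ be the moving and the attracting parts of $T^{1/2}|_{F^J_w}$, and define
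\[d^J_w=(-1)^{\rank T^{1/2}_+}\Big(\det N_{w,-}\big/\det T^{1/2}_{\ne0}\Big)^{1/2}\,\Eu N_{w,-}.\]
The first two factors multiply to $\prod_{\be\in R^J_w,\,\be<0}(-q^{-1/2}\theta_\be)$. Thus
\begin{equation}\label{eq:d}
\Eu\calN_-\cdot d^J_w=\prod_{\be\in R^J_w,\ \be>0}(1-\theta_\be)\prod_{\be\in R^J_w,\ \be<0}q^{-1/2}(q-\theta_\be).
\end{equation}

If $A$ acts trivially on $F$, then $K_T(F)$ is graded by $X^*(A)$. We write $\deg_A\ga$ for the convex hull of the weights which occur in $\ga\in K_T(F)$.

A slope for $X^J$ is an element $\la\in\La_\bbR$ with $\langle\la,\al^\vee\rangle=0$ for all $\al\in J$. It is \emph{sufficiently general} if $\langle\la,\be^\vee\rangle\notin\bbZ$ for all $\be\in\Sigma\setminus\Sigma_J$, and
\begin{equation}\label{eq:general}
(v\la-w\la)|_A\notin X^*(A)\quad\text{for all }v<w\text{ in }\IW^J.
\end{equation}

Let $\Attr^f_w\subset X^J\times F^J_w$ be the smallest closed set which contains the diagonal of $F_w^J$, and which contains a point whenever it contains its limit under $\sigma$. It lies in $X^J_{\le w}\times F^J_w$. It also lies in the locus where the $\fl$-component of the first nilpotent element equals the second one, so it is proper over $X^J$. For a class $\ga$ on $X^J\times Y$, we write $\ga|_v$ for its restriction to $F^J_v\times Y$.

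\begin{definition}[{\cite[\S2.1]{OS22}}]\label{def:stab}
Let $\la$ be sufficiently general. A stable envelope of $F^J_w$ is a class $\Gamma\in K_T(X^J\times F^J_w)$ such that:
\begin{enumerate}
\item (\emph{support}) $\Gamma$ is supported on $\Attr^f_w$;
\item (\emph{normalization}) $\Gamma|_w=d^J_w[\calO_\Delta]$, where $\Delta$ is the diagonal;
\item (\emph{degree}) $\deg_A\Gamma|_v\subset\deg_Ad^J_v+(v\la-w\la)|_A$ for all $v<w$.
\end{enumerate}
\end{definition}
We do not assume existence or uniqueness. Both are proved below.

\subsection{Comments and examples}
\begin{remark}\label{rem:kernel}
(1). Sufficiently general slopes form a dense open set. To see this, take a slope $\la$ which is positive on the simple coroots outside $J$. If $\be>0$ and $u<us_\be$, then $\langle\sigma,u\la-us_\be\la\rangle=\langle\la,\be^\vee\rangle\langle\sigma,u\be\rangle\ge0$, with equality only if $u$ and $us_\be$ lie in the same double coset. Summing along a Bruhat chain shows that each linear map in \eqref{eq:general} is non-zero.

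(2). By an \emph{operator} $K_T(Y_1)\to K_T(Y_2)$ we always mean convolution with a class on a closed subset of $Y_2\times Y_1$ which is proper over $Y_2$. It also gives maps $K_T(Y_1\times Y)\to K_T(Y_2\times Y)$. Its \emph{kernel} is its value on $[\calO_\Delta]$ for $Y=Y_1$. All our formulas hold, with the same proofs, in the presence of an extra factor $Y=X_L^{I'}$, so they are identities of kernels. For our varieties the kernel determines the operator. This follows from Lemma \ref{lem:inj} and localization to the $A\times\bbC^*$-fixed loci, which are projective. We use the same symbol for an operator and its kernel.
\end{remark}

\begin{example}\label{ex:sp8}
Let $G=\mathrm{Sp}_8$, and let $e$ have Jordan type $(4,2,1,1)$. The largest possible $A$ has rank one, and $L=\mathrm{GL}_1\times\mathrm{Sp}_6$. The variety $X$ has dimension $8$, and $X^A$ consists of eight copies of the minimal resolution of the $D_4$ surface singularity. The K-group of each copy has rank $5$, while the classes $\theta_\nu$ span a subgroup of rank $4$.
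\end{example}

\section{Rigidity}\label{sec:rig}
In this section we adapt the usual uniqueness argument for stable envelopes, so that it also proves divisibility and the support condition.

Call $\xi\in X_*(A)_\bbR$ generic if it is orthogonal to no non-zero character of $A$. Let $\mx_\xi\ga$ be the maximum of $\xi$ on $\deg_A\ga$, with $\mx_\xi0=-\infty$. An inclusion of polytopes can be tested on generic $\xi$.

\begin{lemma}\label{lem:deg}
Let $A$ act trivially on a smooth $T$-variety $F$. Let $N$ be an equivariant bundle whose $A$-weights are non-zero and the same at all points. If $0\ne a\in K_T(F)$, then $\Eu N\cdot a\ne0$ and
\[\deg_A(\Eu N\cdot a)=\deg_A\Eu N+\deg_Aa.\]
The same holds for $0\neq a\in K_T(F)/\phi K_T(F)$, for any $\phi\in\bbZ[q]$.
\end{lemma}
\begin{proof}
For generic $\xi$, the $\xi$-highest component of $\Eu N$ is a line bundle up to sign, so it is a unit.
\end{proof}

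\emph{Localized} K-theory is obtained by inverting $1-\chi$ for all characters $\chi$ of $T$ which are non-trivial on $A$. By Lemma \ref{lem:deg}, $K_T(F)$ embeds in its localization. There $\Eu N$ is invertible, and $\mx_\xi$ extends by $\mx_\xi(a/\Eu N)=\mx_\xi a-\mx_\xi\Eu N$. Restriction to the $A$-fixed locus is an isomorphism in localized K-theory. If $\psi:Y\to Y'$ is a proper map of smooth $T$-varieties, and $N,N'$ are the normal bundles of the fixed loci, then \cite{Th92}
\begin{equation}\label{eq:lef}
(\psi_*\ga)|_{Y'^A}=\psi^A_*\Big(\frac{\Eu N'}{\Eu N}\,\ga|_{Y^A}\Big).
\end{equation}

We will repeatedly remove one attracting set from a support. Let $Y$ be a smooth $T$-variety, $\eta$ a cocharacter of $T$, and $F$ a union of components of $Y^\eta$, with repelling bundle $N_-$. Suppose that the attracting set $Z^\circ$ of $F$ is open in a closed invariant subset $Z\subset Y$. Since $Z^\circ\to F$ is a Bia\l ynicki-Birula fibration, pull-back gives $K_T(F)\cong K_T(Z^\circ)$. So we have an exact sequence
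\begin{equation}\label{eq:peel}
K_T(Z\setminus Z^\circ)\longrightarrow K_T(Z)\longrightarrow K_T(F)\longrightarrow0 .
\end{equation}
If a class on $Z$ has images $a\in K_T(F)$ and $\ga\in K_T(Y)$, then the self-intersection formula gives
\begin{equation}\label{eq:self}
\ga|_F=\Eu N_-\cdot a.
\end{equation}

\begin{lemma}\label{lem:inj}
Let $Y$ be a product of varieties of the form $X^J$ or $X_L^{I'}$. Then the restriction $K_T(Y)\to K_T(Y^{A\times\bbC^*})$ is injective. In particular, restriction to $Y^A$ is injective, and a monic polynomial in $q$ is not a zero divisor in $K_T(Y)$.
\end{lemma}
\begin{proof}
Let $\eta(z)=(\sigma(z),z^{-n})$ with $n\gg0$. Then $Y^\eta=Y^{A\times\bbC^*}$. Moreover $\eta$ contracts $S$ to $e$, so by properness every point of $Y$ has a limit. Hence $Y$ has a filtration by closed subsets whose successive differences are the attracting sets of the components of $Y^\eta$. Suppose that $\ga|_{Y^\eta}=0$ and that $\ga$ is supported on a term $Z$ of the filtration. Lemma \ref{lem:deg}, for the torus $A\times\bbC^*$, shows that $a=0$ in \eqref{eq:self}. By \eqref{eq:peel}, $\ga$ is supported on the preceding term. By induction $\ga=0$. For the last claim, use the grading of $K_T(Y^\eta)$ by the characters of $\bbC^*$.
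\end{proof}

\begin{lemma}\label{lem:rig}
Let $\la$ be sufficiently general. Suppose that $\Gamma\in K_T(X^J\times F_w^J)$ is supported on $X^J_{\le w}\times F^J_w$ and satisfies the degree condition.
\begin{enumerate}
\item If $\Gamma|_w$ is divisible by $\phi\in\bbZ[q]$, then $\Gamma=\phi\Gamma'$ with $\Gamma'$ supported on $X^J_{\le w}\times F^J_w$. In particular $\Gamma|_w=0$ implies $\Gamma=0$, so stable envelopes are unique.
\item If $\Gamma|_w$ is supported on the diagonal, then $\Gamma$ is supported on $\Attr^f_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Number the elements $v\le w$ as $v_1,\dots,v_r=w$, compatibly with the Bruhat order. The sets $Z_k=\bigcup_{i\le k}\Leaf(v_i)\times F_w^J$ are closed. We show by descending induction on $k$ that $\Gamma=\phi\Gamma'+\Gamma_k$, with $\Gamma'$ supported on $Z_r$ and $\Gamma_k$ supported on $Z_k$. This is clear for $k=r$.

Given such a decomposition, put $v=v_k$. Lift $\Gamma_k$ to $Z_k$, and let $a\in K_T(F^J_v\times F^J_w)$ be the image of the lift. By \eqref{eq:self},
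\[\Gamma|_v\equiv\Eu N_{v,-}\cdot a\pmod\phi.\]
We claim that $a\equiv0$. For $v=w$ this follows from Lemma \ref{lem:deg}. Let $v<w$, and suppose that a weight $\chi$ occurs in $a$ modulo $\phi$. Lemma \ref{lem:deg} and the degree condition give
\[\chi+\deg_A\Eu N_{v,-}\subset\deg_Ad^J_v+(v\la-w\la)|_A .\]
The polytope $\deg_Ad_v^J$ is a lattice translate of $\deg_A\Eu N_{v,-}$, and a polytope contains no non-trivial translate of itself. So $(v\la-w\la)|_A$ is integral, contrary to \eqref{eq:general}. Thus $a=\phi a'$. Lift $a'$ to $Z_k$ and subtract $\phi$ times this lift from $\Gamma_k$. By \eqref{eq:peel}, what remains is supported on $Z_{k-1}$.

(2). Let $\Omega$ be the complement of $\Attr_w^f$. A point of $Z_r$ lies in $\Omega$ if and only if its limit does. So the proof of (1) applies to $\Omega$ and the subsets $Z_k\cap\Omega$, with $\phi=0$. Since $\Omega$ misses the diagonal, it gives $\Gamma|_\Omega=0$.
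\end{proof}

\section{The Hecke action}\label{sec:hecke}
In this section we compare the Hecke operators of $G$ and of $L$ on the fixed locus.

\subsection{The Demazure--Lusztig operators}
Let $D^J\subset X$ consist of the $(\fb,x)$ with $x\in\fn_\fp$, where $\fp\supset\fb$ is conjugate to $\fp_J$. The projection $\pi:D^J\to X^J$ is a bundle with fiber $P_J/B$. Its relative cotangent bundle $\Omega_\pi$ has class $\sum_{\be\in\Sigma_J^+}\theta_\be$, and the embedding $j:D^J\to X$ has normal bundle $q^{-1}\Omega_\pi$. Define
\[p_J=\pi_*j^*:K_T(X)\to K_T(X^J),\qquad r_J=\prod_{\be\in\Sigma_J^+}(-\theta_\be)\cdot j_*\pi^*:K_T(X^J)\to K_T(X).\]
The corresponding operators for $L$ are denoted by $p^L_{I'}$ and $r^L_{I'}$. Let $n=|\Sigma_J^+|$, and let $c_k=c_{n-k}$ be the number of elements of length $k$ in $W_J$. Then $\pi_*\Omega_\pi^k=(-1)^kc_k$, so
\begin{equation}\label{eq:pr}
p_Jr_J=(-1)^n\sum_k(-q)^k\pi_*\Omega_\pi^{n-k}=W_J(q).
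\end{equation}

For $\al\in\Pi$, put $\tau_\al=r_{\{\al\}}p_{\{\al\}}-1$. If $e=0$, this is the operator $T'_\al$ of \cite{SZZ20}. The $\tau_\al$ satisfy the braid relations, and
\begin{equation}\label{eq:hecke}
(\tau_\al+1)(\tau_\al-q)=0,\qquad
\tau_\al\theta_\nu-\theta_{s_\al\nu}\tau_\al=(q-1)\frac{\theta_\nu-\theta_{s_\al\nu}}{1-\theta_\al}.
\end{equation}
Indeed, these relations hold in the $G\times\bbC^*$-equivariant convolution algebra of the Steinberg variety \cite{KL87,CG97}, and restriction to $S$ respects convolution by transversality (see \cite{Lus99}). So the affine Hecke algebra $\bbH$, defined over $\bbZ[q^{\pm1/2}]$ by these relations, acts on $K_T(X)$. In the same way its subalgebra $\bbH_L$, generated by the $\theta_\nu$ and the $\tau_\al$ with $\al\in I$, acts on $K_T(X_L)$.

\subsection{Restriction to the fixed components}
For $u\in\IW$, put $\Phi_u=u\Sigma_J^+\setminus\Sigma_I$.

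\begin{lemma}\label{lem:pr}
Let $v\in\IW^J$, $\ga\in K_T(X)$ and $\delta\in K_T(X^J)$. Then
\begin{align}
(p_J\ga)|_v&=\sum_{u\in\IW\cap vW_J}p^L_{I(v)}\Big(\frac{\ga|_u}{\prod_{\be\in\Phi_u}(1-\theta_\be)}\Big),\label{eq:p}\\
(r_J\delta)|_u&=\prod_{\be\in\Phi_u}(q-\theta_\be)\cdot r^L_{I(v)}(\delta|_v)\qquad\text{for }u\in\IW\cap vW_J.\label{eq:r}
\end{align}
\end{lemma}
\begin{proof}
The part of $(D^J)^A$ over $F_v^J$ is the union of the $D^J\cap F_u$ with $u\in\IW\cap vW_J$. For such $u$ we have $uP_J=vP_J$ and $u\Sigma_J^+=\Sigma^+_{I(v)}\sqcup\Phi_u$. Hence $F_u\leftarrow D^J\cap F_u\to F_v^J$ is the diagram which defines $p^L_{I(v)}$ and $r^L_{I(v)}$, and the moving part of $\Omega_\pi$ on $D^J\cap F_u$ has class $\sum_{\be\in\Phi_u}\theta_\be$. Formula \eqref{eq:lef} for $\pi$ now gives \eqref{eq:p}. For $j$ it gives the factor $\prod_{\be\in\Phi_u}(1-q\theta_{-\be})$. Multiplying by $\prod_{\be\in u\Sigma_J^+}(-\theta_\be)$, we get \eqref{eq:r}.
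\end{proof}

For $n\in\bbZ$, define
\[\tau_\al^{(n)}=\tau_\al+(q-1)\frac{\theta_{n\al}-1}{1-\theta_\al}\in\bbH.\]
For $e=0$ these are, up to normalization, the twisted Demazure--Lusztig operators of \cite{KW23}.

\begin{lemma}\label{lem:tau}
Let $v\in\IW$, $\al\in\Pi$ and $\be=v\al$. For $\ga\in K_T(X)$,
\[(\tau^{(n)}_\al\ga)|_v=\begin{cases}
\dfrac{(q-1)\theta_{n\be}}{1-\theta_\be}\,\ga|_v+\dfrac{q-\theta_\be}{1-\theta_{-\be}}\,\ga|_{vs_\al},&\text{if }\be\notin\Sigma_I;\\[3mm]
\tau^{(n)}_\be(\ga|_v),&\text{if }\be\in I.
\end{cases}\]
\end{lemma}
\begin{proof}
Since $\theta_\al|_v=\theta_\be$, we may assume $n=0$. Apply Lemma \ref{lem:pr} with $J=\{\al\}$. In the first case the sum in \eqref{eq:p} runs over $v$ and $vs_\al$, we have $\Phi_v=\{\be\}$ and $\Phi_{vs_\al}=\{-\be\}$, and the operators for $L$ are the identity. So
\[((\tau_\al+1)\ga)|_v=(q-\theta_\be)\Big(\frac{\ga|_v}{1-\theta_\be}+\frac{\ga|_{vs_\al}}{1-\theta_{-\be}}\Big).\]
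In the second case the sum has only the term $v$, with $\Phi_v=\emptyset$ and $I(v)=\{\be\}$. So $((\tau_\al+1)\ga)|_v=r^L_{\{\be\}}p^L_{\{\be\}}(\ga|_v)$.
\end{proof}

\subsection{The closed leaf}
In $X$ we have
\[\Leaf(1)=\{(\fb,x)\in X\mid\fb\subset\fq\}\cong X_L\times\fu^f.\]
Let $\iota:K_T(X_L)\to K_T(X)$ be the pull-back to $\Leaf(1)$, followed by the push-forward to $X$. Since $N_{1,-}$ has class $\ub-\calN_-=\ub^e$, we have $d_1=\Eu\ub^e\in K_T(\mathrm{pt})$, and
\begin{equation}\label{eq:iota}
\iota(m)|_1=d_1m,\qquad\iota(m)|_v=0\quad\text{for }v\ne1.
\end{equation}

\begin{lemma}\label{lem:linear}
The map $\iota$ is $\bbH_L$-linear.
\end{lemma}
\begin{proof}
It clearly commutes with the $\theta_\nu$. Let $\al\in I$. Since $d_1$ is a scalar and $s_\al\notin\IW$, Lemma \ref{lem:tau} and \eqref{eq:iota} show that $\tau_\al\iota(m)$ and $\iota(\tau_\al m)$ agree on every $F_v$. Now use Lemma \ref{lem:inj}.
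\end{proof}

\section{Algebraic description of stable envelopes}\label{sec:alg}
In this section we prove Theorem \ref{thm:intro1} and draw some consequences. Here $J=\emptyset$.

\subsection{Braids attached to slopes}\label{subsec:braids}
For any $\la\in\La_\bbR$ and $\al\in\Pi$, put $t_{s_\al}(\la)=q^{-1/2}\tau_\al^{(n)}$ with $n=\lceil\langle\la,\al^\vee\rangle\rceil$. For a reduced word $y=s_1\cdots s_l$, put
\[t_y(\la)=t_{s_1}(\la)\,t_{s_2}(s_1\la)\cdots t_{s_l}(s_{l-1}\cdots s_1\la).\]
This depends on $\la$ only through the integers $\lceil\langle\la,\be^\vee\rangle\rceil$ with $\be>0$ and $y^{-1}\be<0$.

Call $\la$ \emph{regular} if $\langle\la,\be^\vee\rangle\notin\bbZ$ for all roots $\be$. Let $\nabla_-$ be the alcove on which $-1<\langle\la,\be^\vee\rangle<0$ for all $\be>0$. A regular $\la$ lies in $\nu+x\nabla_-$ for unique $\nu\in\bbZ\Sigma$ and $x\in W$. As in the introduction, put $b(\la)=q^{\ell(x)/2}\theta_\nu(\tau_{x^{-1}})^{-1}$.

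\begin{lemma}\label{lem:braid}
The element $t_y(\la)$ does not depend on the reduced word, and
\begin{equation}\label{eq:transl}
t_y(\la+\nu)=\theta_\nu\, t_y(\la)\,\theta_{-y^{-1}\nu}\qquad(\nu\in\La).
\end{equation}
If $\la$ is regular, then $t_y(\la)=b(\la)b(y^{-1}\la)^{-1}$, and hence $t_{yz}(\la)=t_y(\la)t_z(y^{-1}\la)$ for all $y,z\in W$.
\end{lemma}
\begin{proof}
Let $s=s_\al$. By \eqref{eq:hecke},
\[\theta_\nu\tau_\al^{(n)}\theta_{-s\nu}=\tau_\al^{(n+\langle\nu,\al^\vee\rangle)},\qquad\tau_\al^{(0)}\tau_\al^{(1)}=q.\]
The first identity gives \eqref{eq:transl}. Together they give $\tau_\al^{(n)}\tau_\al^{(1-n)}=q$, so $t_s(\la)t_s(s\la)=1$ for regular $\la$.

Let $\la\in\nu+x\nabla_-$. If $sx>x$, then $\lceil\langle\la,\al^\vee\rangle\rceil=\langle\nu,\al^\vee\rangle$, and
\[b(\la)b(s\la)^{-1}=q^{-1/2}\theta_\nu\tau_\al\theta_{-s\nu}=t_s(\la).\]
If $sx<x$, apply this to $s\la$ and take inverses. So for regular $\la$ the product $t_y(\la)$ telescopes. Finally, let $\rho$ be the half sum of the positive roots. For any $\la$ and small $\epsilon>0$, the slope $\la-\epsilon\rho$ is regular and gives the same product as $\la$.
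\end{proof}

\subsection{The main theorem}
We allow arbitrary $\la$ in the next statement, because this is needed in Section \ref{sec:par}.

\begin{prop}\label{prop:key}
Let $\la\in\La_\bbR$ and $w\in\IW$. Let $Y=X_L^{I'}$, and let $m\in K_T(X_L\times Y)$ have $A$-weight $0$. Then $\ga=t_{w^{-1}}(\la)\iota(m)$ is supported on $X_{\le w}\times Y$, we have $\ga|_w=d_wm$, and
\[\mx_\xi\ga|_v\le\mx_\xi d_v+\langle\xi,v\la-w\la\rangle\]
for all $v\in\IW$ and all generic $\xi$.
\end{prop}
\begin{proof}
We use induction on $\ell(w)$, for all $\la$ at once. The case $w=1$ is \eqref{eq:iota}. Otherwise write $w=w's$ with $s=s_\al$ simple and $w'<w$. Then $w'\in\IW$. Put $a=\langle\la,\al^\vee\rangle$ and $n=\lceil a\rceil$. We have
\[\ga=q^{-1/2}\tau_\al^{(n)}\ga',\qquad\ga'=t_{w'^{-1}}(s\la)\iota(m).\]

\emph{Support.} The correspondence $\tau_\al+1$ keeps $x$ fixed and moves $\fb$ in its fiber over $G/P_{\{\al\}}$. Since $\overline{Qw'B}\,P_{\{\al\}}=\overline{QwB}$, the class $\ga$ is supported on $X_{\le w}\times Y$.

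\emph{Normalization.} The root $\be=w\al$ is negative and not in $\Sigma_I$, and $\ga'|_w=0$. By Lemma \ref{lem:tau},
\[\ga|_w=q^{-1/2}\frac{q-\theta_\be}{1-\theta_{-\be}}\,d_{w'}m.\]
The set $R_w$ is obtained from $R_{w'}$ by replacing $-\be$ with $\be$. So $\ga|_w=d_wm$ by \eqref{eq:d}.

\emph{Degree.} Fix $v$, and now put $\be=v\al$ and $c=\langle\xi,\be\rangle$. Let $M=\mx_\xi d_v+\langle\xi,v\la-w\la\rangle$ be the required bound. Since $w'(s\la)=w\la$ and $v(s\la)=v\la-a\be$, the induction hypothesis gives
\begin{equation}\label{eq:ind}
\mx_\xi\ga'|_v\le M-ac.
\end{equation}

\noindent(1). \emph{Case $\be\in I$.} Here $c=0$. The operator $\tau_\be^{(n)}$ preserves the grading of $K_T(X_L\times Y)$, because it is built from $\theta_{\pm\be}$ and from maps between varieties with trivial $A$-action. So the bound follows from Lemma \ref{lem:tau} and \eqref{eq:ind}.

\noindent(2). \emph{Case $\be\notin\Sigma_I$.} We bound the two terms in Lemma \ref{lem:tau}. Since $n-1<a\le n$,
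\[\mx_\xi\frac{\theta_{n\be}}{1-\theta_\be}=nc-\max(c,0)\le ac.\]
Together with \eqref{eq:ind}, this bounds the first term by $M$. The set $R_{vs}$ is obtained from $R_v$ by replacing $\be$ with $-\be$, so $\mx_\xi d_{vs}=\mx_\xi d_v-c$ by \eqref{eq:d}. As $vs(s\la)=v\la$, the induction hypothesis at $vs$ gives $\mx_\xi\ga'|_{vs}\le M-c$. Finally
\[\mx_\xi\frac{q-\theta_\be}{1-\theta_{-\be}}=\max(c,0)-\max(-c,0)=c,\]
so the second term is also bounded by $M$.
\end{proof}

\begin{theorem}\label{thm:main}
For every sufficiently general $\la$ and every $w\in\IW$, the component $F_w$ has a unique stable envelope. It is
\[\stab^\la(w)=t_{w^{-1}}(\la)\circ\iota=b(\la)b(w\la)^{-1}\circ\iota.\]
\end{theorem}
\begin{proof}
Take $Y=X_L$ and $m=[\calO_\Delta]$ in Proposition \ref{prop:key}. This gives the normalization and degree conditions. The support condition and uniqueness follow from Lemma \ref{lem:rig}. The second expression comes from Lemma \ref{lem:braid}.
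\end{proof}

\subsection{Induction and wall-crossing}
We extend the notation by putting $\stab^\la(y)=t_{y^{-1}}(\la)\circ\iota$ for all $y\in W$ and all regular $\la$. Lemmas \ref{lem:braid} and \ref{lem:linear} give, for $y,z\in W$ and $x\in W_I$,
\begin{equation}\label{eq:action}
t_z(\la)\circ\stab^{z^{-1}\la}(y)=\stab^\la(yz^{-1}),\qquad
\stab^\la(xy)=\stab^\la(y)\circ t_{x^{-1}}(y\la).
\end{equation}
Let $K_+\subset K_T(X)$ be the $\bbH$-submodule of classes supported on the union of all leaves, that is, on $\{(\fb,x)\mid x\in\fq\}$. The isomorphism in the next corollary is a form of the induction theorem of \cite{KL87,Lus99}. The new point is the description of its summands.

\begin{corollary}\label{cor:ind}
The map $\bbH\otimes_{\bbH_L}K_T(X_L)\to K_+$, $H\otimes m\mapsto H\iota(m)$, is an isomorphism. For $\la\in\nabla_-$ and $w\in\IW$, it sends $q^{-\ell(w)/2}\tau_{w^{-1}}\otimes m$ to $\stab^\la(w)(m)$.
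\end{corollary}
\begin{proof}
Since $\bbH=\bigoplus_{w\in\IW}\tau_{w^{-1}}\bbH_L$, we must show that $\bigoplus_w\stab^\la(w)$ is a bijection onto $K_+$. It is injective by triangularity and Lemma \ref{lem:deg}. Let $\ga$ be supported on $\bigcup_{v\in E}\Leaf(v)$ for a lower order ideal $E\subset\IW$, and let $w$ be maximal in $E$. By \eqref{eq:self}, $\ga|_w=d_wm$ for some $m$. Then $\ga-\stab^\la(w)(m)$ vanishes on $F_w$. By Lemma \ref{lem:deg} and \eqref{eq:peel}, it is supported on the leaves indexed by $E\setminus\{w\}$. Surjectivity follows by induction.
\end{proof}

The next corollary extends the wall-crossing formula of \cite{SZZ21}.

\begin{corollary}\label{cor:wall}
Let $\la_\pm$ lie in adjacent alcoves, with $\langle\la_-,\be^\vee\rangle<n<\langle\la_+,\be^\vee\rangle$ for some $\be>0$ and $n\in\bbZ$. Let $w\in\IW$. If $w\be>0$, then $\stab^{\la_+}(w)=\stab^{\la_-}(w)$. If $w\be<0$, then
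\[\stab^{\la_+}(w)-\stab^{\la_-}(w)=(q^{-1/2}-q^{1/2})\,\stab^{\la_-}(ws_\be)\circ\theta_{-nw\be}\ \ne\ 0.\]
\end{corollary}
\begin{proof}
The first claim is clear from \S\ref{subsec:braids}. If $w\be<0$, write $w^{-1}=xs_\al y$ with lengths adding, $\al\in\Pi$ and $x\al=\be$. Then $xy=(ws_\be)^{-1}$ and $y^{-1}\al=-w\be$. Let $\la$ be a general point of the common wall, so that $s_\al x^{-1}\la=x^{-1}\la-n\al$. Only the factor for $s_\al$ changes across the wall, and $\tau_\al^{(n+1)}-\tau_\al^{(n)}=(1-q)\theta_{n\al}$. By \eqref{eq:transl},
\begin{align*}
t_{w^{-1}}(\la_+)-t_{w^{-1}}(\la_-)&=(q^{-1/2}-q^{1/2})\,t_x(\la)\,\theta_{n\al}\,t_y(x^{-1}\la-n\al)\\
&=(q^{-1/2}-q^{1/2})\,t_x(\la)\,t_y(x^{-1}\la)\,\theta_{-nw\be}.
\end{align*}
Since $x^{-1}\be>0$ and $y^{-1}\al>0$, neither $t_x(\la)$ nor $t_y(x^{-1}\la)$ involves $\langle\la,\be^\vee\rangle$. So we may replace $\la$ by $\la_-$, and their product is $t_{xy}(\la_-)$. The difference is non-zero by \eqref{eq:action} and Lemma \ref{lem:inj}.
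\end{proof}

\subsection{Other chambers}
The chamber $+$ was arbitrary, but we adapted $B$ to it. To compare chambers we keep $B$ fixed. For a chamber $\fC$, define $\fu_\fC$, $\ub_\fC$, $U_\fC$, $\iota_\fC$, $K_\fC$ and the polarization as above, with $\fC$ in place of $+$. Let $v_\fC\in\IW$ be the element with $v_\fC Bv_\fC^{-1}=B_LU_\fC$. The closed leaf for $\fC$ is that of $F_{v_\fC}$. Apply Theorem \ref{thm:main} to $B_LU_\fC$, and relabel roots and weights by $v_\fC$. We get
\[\stab^\la_\fC(w)=t_{w^{-1}v_\fC}(\la)\circ\iota_\fC,\qquad w\in\IW.\]
We use this formula to define $\stab_\fC^\la(y)$ for all $y\in W$. Then \eqref{eq:action} holds for $\stab_\fC$ as well.

\section{The restriction formula}\label{sec:res}
In this section we compute the operators $\stab^\la(w)|_v$ and $\stab_-^\la(w)|_v$ on $K_T(X_L)$, where $-$ is the chamber opposite to $+$. As in \cite{SZZ20}, the first formula uses a reduced word for $w$. The second one uses a reduced word for $v$, in the manner of Billey \cite{B99}. In a word $s_1\cdots s_l$, the simple root of $s_k$ is denoted by $\al_k$.

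Let $w=s_1\cdots s_l$ be reduced, and put $n_k=\lceil\langle s_{k+1}\cdots s_l\la,\al_k^\vee\rangle\rceil$. A \emph{walk to $v$} is a sequence $1=v_0,v_1,\dots,v_l=v$ in $\IW$ with $v_k\in\{v_{k-1},v_{k-1}s_k\}$. Writing $\be=v_k\al_k$, we attach to its $k$-th step the operator
\[
c_k=\begin{cases}
(q-\theta_\be)/(1-\theta_{-\be}),&\text{if }v_k\ne v_{k-1};\\
(q-1)\theta_{n_k\be}/(1-\theta_\be),&\text{if }v_k=v_{k-1}\text{ and }\be\notin I;\\
\tau_\be^{(n_k)},&\text{if }v_k=v_{k-1}\text{ and }\be\in I.
\end{cases}
\]

Now let $v=s_1\cdots s_l\in\IW$ be reduced, and put $\be_k=s_1\cdots s_{k-1}\al_k\in\Sigma^+\setminus\Sigma_I$. For $E\subset\{1,\dots,l\}$, let $s_E$ be the product of the $s_i$, $i\in E$, in increasing order. Put $m_k(E)=\lceil\langle s_{E\cap\{k+1,\dots,l\}}\la,\al_k^\vee\rangle\rceil$. Define
\begin{align}
\kappa^\la_{y,v}&=\sum_{E:\ s_E=y}\ \prod_{k\in E}\frac{q^{1/2}(1-\theta_{-\be_k})}{q-\theta_{\be_k}}\prod_{k\notin E}\frac{(q-1)\theta_{-m_k(E)\be_k}}{q-\theta_{\be_k}},\label{eq:kappa}\\
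d^-&=(-q^{-1/2})^{\dim\fu}\det\fu\cdot\Eu(q^{-1}\fu^f)\in K_T(\mathrm{pt}).\label{eq:dminus}
\end{align}

\begin{theorem}\label{thm:res}
Let $\la$ be regular and $v,w\in\IW$. Then:
\begin{enumerate}
\item $\displaystyle\stab^\la(w)|_v=q^{-\ell(w)/2}\,\Eu\ub^e\sum_{\text{walks to }v}c_{\ell(w)}\circ\cdots\circ c_1$.
\item $\displaystyle\stab^\la_-(w)|_v=d^-\sum_{x\in W_I}\kappa^\la_{xw,v}\circ t_x(xw\la)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1). We have $\stab^\la(w)=q^{-l/2}\tau_{\al_l}^{(n_l)}\cdots\tau_{\al_1}^{(n_1)}\iota$. Apply Lemma \ref{lem:tau} to each factor, starting from the left, and then use \eqref{eq:iota}.

(2). Let $s=s_\al$ be simple, with $u,us\in\IW$ and $\be=u\al$. Let $\mu$ be regular, $m=\lceil\langle\mu,\al^\vee\rangle\rceil$, and $y\in W$. By \eqref{eq:action},
\[\tau_\al^{(1-m)}\stab_-^\mu(y)=q^{1/2}\stab_-^{s\mu}(ys).\]
Restrict this to $F_u$ using Lemma \ref{lem:tau}, and multiply by $1-\theta_{-\be}$. We obtain
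\[(q-\theta_\be)\stab_-^\mu(y)|_{us}=q^{1/2}(1-\theta_{-\be})\stab_-^{s\mu}(ys)|_u+(q-1)\theta_{-m\be}\stab_-^\mu(y)|_u.\]
Use this identity to remove the letters $s_l,\dots,s_1$ of $v$ in turn. Let $E$ record the steps at which the first term is chosen. The result is
\[\stab_-^\la(w)|_v=\sum_{y\in W}\kappa^\la_{y,v}\ \stab_-^{y\la}(wy^{-1})|_1.\]
For the chamber $-$, the component $F_1$ is the largest one. So by the support condition and \eqref{eq:action}, a term vanishes unless $y=xw$ with $x\in W_I$. In that case \eqref{eq:action} gives $\stab_-^{y\la}(x^{-1})=\stab_-^{y\la}(1)\circ t_x(y\la)$. For this chamber, the repelling bundle of $F_1$ has class $q^{-1}\fu-\fu/\fu^e=q^{-1}\fu^f$, and $T^{1/2}_+=\ub$. Hence $\stab_-^{y\la}(1)|_1=d^-$.
\end{proof}

Theorem \ref{thm:intro2} follows, since $t_x(xw\la)=b(xw\la)b(w\la)^{-1}$. Note that $e$ enters both formulas only through the scalar in front and through the module $K_T(X_L)$.

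\begin{example}
In Example \ref{ex:sp8}, number the simple roots as in Bourbaki, so that $I=\{\al_2,\al_3,\al_4\}$. For $w=s_1s_2$ there is exactly one walk to $1$. For $\la\in\nabla_-$ we get
\[\stab^\la(s_1s_2)|_1=(1-q^{-1})\,\Eu\ub^e\cdot\tau_{\al_2}\circ\frac1{1-\theta_{\al_1}}.\]
Here $\tau_{\al_2}+1$ is a correspondence between exceptional curves of the $D_4$ surface.
\end{example}

\section{Stable envelopes for partial flag varieties}\label{sec:par}
In this section $J$ is arbitrary. Let $\la$ be a sufficiently general slope for $X^J$, and put $\la^-=\la-\epsilon\rho$ with $\epsilon>0$ small. Then $\la^-$ is regular, and $\stab^{\la^-}(w)=t_{w^{-1}}(\la)\circ\iota$.

\begin{theorem}\label{thm:par}
For every $w\in\IW^J$, the variety $F_w^J$ has a unique stable envelope $\stab^{J,\la}(w)$. It is the unique class in $K_T(X^J\times F_w^J)$ such that
\[W_{I(w)}(q)\,\stab^{J,\la}(w)=p_J\circ t_{w^{-1}}(\la)\circ\iota\circ r^L_{I(w)}.\]
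For $v\in\IW^J$, its restriction is given by Theorem \ref{thm:res}(1) and the formula
\[W_{I(w)}(q)\,\stab^{J,\la}(w)|_v=\sum_{u\in\IW\cap vW_J}p^L_{I(v)}\circ\prod_{\be\in\Phi_u}\frac1{1-\theta_\be}\circ\stab^{\la^-}(w)|_u\circ r^L_{I(w)}.\]
\end{theorem}
\begin{proof}
Put $\phi=W_{I(w)}(q)$ and $m=r^L_{I(w)}[\calO_\Delta]\in K_T(X_L\times F_w^J)$. This class has $A$-weight $0$, so Proposition \ref{prop:key} applies to $\ga=t_{w^{-1}}(\la)\iota(m)$. The right side of the first formula is $\Gamma=p_J\ga$. It is supported on $X^J_{\le w}\times F_w^J$.

Let $v\in\IW^J$ with $F_v^J\neq\emptyset$, and let $u\in\IW\cap vW_J$. Then $u\la=v\la$ and $R_u=R_v^J\sqcup\Phi_u$. By \eqref{eq:d},
\[\mx_\xi d_u=\mx_\xi d_v^J+\mx_\xi\prod_{\be\in\Phi_u}(1-\theta_\be).\]
The map $p^L_{I(v)}$ preserves $A$-weights. So each term of \eqref{eq:p} is bounded by $\mx_\xi d^J_v+\langle\xi,v\la-w\la\rangle$, and $\Gamma$ satisfies the degree condition.

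For $v=w$, only $u=w$ contributes to \eqref{eq:p}, since $w$ is minimal in its double coset. All roots in $\Phi_w$ are positive. By \eqref{eq:d}, the restriction of $d_w/\prod_{\be\in\Phi_w}(1-\theta_\be)$ to $D^J\cap F_w$ is therefore the pull-back of $d_w^J$. The projection formula and \eqref{eq:pr} give
\[\Gamma|_w=d_w^J\,p^L_{I(w)}r^L_{I(w)}[\calO_\Delta]=\phi\,d_w^J[\calO_\Delta].\]

By Lemma \ref{lem:rig}(1), $\Gamma=\phi\Gamma'$ with $\Gamma'$ supported on $X^J_{\le w}\times F_w^J$. By Lemma \ref{lem:inj}, $\phi$ is not a zero divisor on $X^J\times F_w^J$ or on $F_v^J\times F_w^J$. Hence $\Gamma'$ is unique, $\Gamma'|_w=d_w^J[\calO_\Delta]$, and $\deg_A\Gamma'|_v=\deg_A\Gamma|_v$. By Lemma \ref{lem:rig}, $\Gamma'$ is the unique stable envelope. The last formula is \eqref{eq:p}.
\end{proof}

\section{Relations with $p$-adic parabolically induced representations}\label{sec:padic}
In this section we compute the effect of a change of chamber, and we interpret it for the dual $p$-adic group.

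\subsection{The $R$-matrices}
Let $\fC$ be a chamber, let $v=v_\fC=s_1\cdots s_l$ be reduced, and put $\fr=\fu\cap\ub_\fC$. The roots of $\fr$ are the $\be_k=s_1\cdots s_{k-1}\al_k$. Following \cite{LZ17,SZZ20}, expand the root polynomial
\[\prod_{k=1}^l\Big(\tau_{\al_k}-\frac{q-1}{1-z_k}\Big)=\sum_{y\in W}K^\tau_{y,v}\,\tau_y\]
with central variables $z_k$, and afterwards substitute $z_k=\theta_{\be_k}$ in the coefficients $K^\tau_{y,v}$. Put $\mathsf L(n,\fr)=1/\Eu(q^n\fr^e)$, and
\[\varrho_\fC=(-1)^{\dim[e,\fr]}\det[e,\fr]\cdot\frac{\mathsf L(1,\fr)}{\mathsf L(0,\fr)}.\]
All stable envelopes for $\fC$ are obtained from $\iota_\fC$ by the action of $\bbH$. So the following formula determines the $R$-matrix $(\stab^\la)^{-1}\circ\stab_\fC^\la$ for every regular $\la$.

\begin{theorem}\label{thm:R}
In localized K-theory,
\[\iota_\fC=\varrho_\fC\cdot q^{-\ell(v)}\sum_{y\in W}\tau_{y^{-1}}\circ\iota\circ K^\tau_{y,v}.\]
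\end{theorem}
\begin{proof}
Let $[m]_u$ be the localized class which restricts to $m$ on $F_u$ and to $0$ on the other components. If $\be=u\al\notin\Sigma_I$, Lemma \ref{lem:tau} gives
\[\Big[\frac{q-\theta_{-\be}}{1-\theta_\be}\,m\Big]_{us_\al}=\tau_\al[m]_u-\Big[\frac{q-1}{1-\theta_\be}\,m\Big]_u.\]
We have $\prod_k(q-\theta_{-\be_k})=q^l\,\Eu(q\fr)$ and $\prod_k(1-\theta_{\be_k})=\Eu\fr^\vee$. These are scalars, since $\fr$ is an $L$-module. Iterating along the word for $v$, we obtain
\[q^l\,\frac{\Eu(q\fr)}{\Eu\fr^\vee}\,[m]_v=\sum_y\tau_{y^{-1}}[K^\tau_{y,v}m]_1.\]
By \eqref{eq:iota}, $\iota(m)=\Eu\ub^e\,[m]_1$ and $\iota_\fC(m)=\Eu\ub_\fC^e\,[m]_v$. Moreover $\ub_\fC^e-\ub^e=\fr^e-(\fr^f)^\vee$. So the formula holds with the scalar
\[\frac{\Eu\fr^e}{\Eu(\fr^f)^\vee}\cdot\frac{\Eu\fr^\vee}{\Eu(q\fr)}\]
in place of $\varrho_\fC$. As $T$-modules, $\fr=\fr^f\oplus[e,\fr]$ and $q\fr\cong q\fr^e\oplus[e,\fr]$. Hence this scalar equals
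\[\frac{\Eu\fr^e}{\Eu(q\fr^e)}\cdot\frac{\Eu[e,\fr]^\vee}{\Eu[e,\fr]}=\varrho_\fC.\qedhere\]
\end{proof}

\subsection{The comparison}\label{subsec:padic}
Let $\mathbf G$ be the split group dual to $G$ over a nonarchimedean local field with uniformizer $\varpi$. Specialize $q$ to the order of the residue field. Let $\mathbf B$, $\mathbf L$, $\mathbf Q=\mathbf L\mathbf U$ and $\mathbf Q_\fC=\mathbf L\mathbf U_\fC$ be the subgroups corresponding to those of $G$. Let $\calI$ be the Iwahori subgroup attached to $\mathbf B$, and $\calI_L=\calI\cap\mathbf L$. The algebra $\bbH$ becomes the Iwahori--Hecke algebra, acting on the left. Here $\tau_\al$ is the characteristic function of $\calI s_\al\calI$. For antidominant $\nu$, the element $\theta_\nu$ is $q^{-\ell(\nu)/2}$ times that of $\calI\varpi^\nu\calI$.

Fix $t=(c,q^{1/2})\in T$, put $g=cq^{h/2}$, and denote specialization at $t$ by a subscript. Then
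\[\mathsf L(n,\fr)=\det\big(1-q^{-n}g^{-1}\mid\fr^e\big)^{-1}\]
is the local $L$-factor of the Weil--Deligne representation on $\fr$ with Frobenius $g^{-1}$ and monodromy $e$. By \cite{Bo76}, there is a smooth representation $V$ of $\mathbf L$, generated by its $\calI_L$-invariants, with $V^{\calI_L}=K_T(X_L)_t$.

For $w\in\IW$ and $m\in V^{\calI_L}$, let $\varphi_{\fC,w}(m)$ be the $\calI$-invariant function in the normalized induction $\Ind_{\mathbf Q_\fC}^{\mathbf G}V$ which is supported on $\mathbf Q_\fC w\calI$ and has value $m$ at $w$. The maps $\varphi_{\fC,w}$ identify $\bigoplus_wV^{\calI_L}$ with the space of $\calI$-invariants. Let $\calA_\fC:\Ind_{\mathbf Q_\fC}^{\mathbf G}V\to\Ind_{\mathbf Q}^{\mathbf G}V$ be the standard intertwining operator. It is the analytic continuation of the integral over $\mathbf U\cap\bar{\mathbf U}_\fC$, where the integral points have volume $1$.

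\begin{corollary}\label{cor:padic}
For each $\fC$ there is a unique isomorphism of $\bbH$-modules
\[\Psi_\fC:(K_\fC)_t\longrightarrow(\Ind_{\mathbf Q_\fC}^{\mathbf G}V)^\calI\]
with $\Psi_\fC\circ\iota_\fC=\varphi_{\fC,v_\fC}$. Moreover:
\begin{enumerate}
\item $\Psi_+\circ\stab^\la(w)=q^{-\ell(w)/2}\varphi_{+,w}$ for $\la\in\nabla_-$ and $w\in\IW$.
\item If $g$ has neither $1$ nor $q$ as an eigenvalue on $\fg/\fl$, then $(K_\fC)_t=K_T(X)_t$ for all $\fC$, and
\[\Psi_+\circ\Psi_\fC^{-1}=(-1)^{\dim[e,\fr]}\det(g\mid[e,\fr])\,\frac{\mathsf L(1,\fr)}{\mathsf L(0,\fr)}\,\calA_\fC.\]
\end{enumerate}
\end{corollary}
\begin{proof}
We claim that $\varphi_{+,1}$ is $\bbH_L$-linear, that $\tau_{w^{-1}}\varphi_{+,1}=\varphi_{+,w}$, and that under the assumption in (2),
\begin{equation}\label{eq:inter}
\calA_\fC\circ\varphi_{\fC,v}=q^{-\ell(v)}\sum_y\tau_{y^{-1}}\circ\varphi_{+,1}\circ K^\tau_{y,v},\qquad v=v_\fC.
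\end{equation}
These identities are natural in $V$. The center of $\bbH_L$ acts on $V^{\calI_L}$ by evaluation at $g$. Let $\mathfrak a\subset\bbC[\La]$ be the ideal generated by the kernel of this character. Every $m\in V^{\calI_L}$ is the image of $1$ under a homomorphism from $\bbH_L/\bbH_L\mathfrak a$. By \cite[\S1]{HKP10}, the latter module is the space of Iwahori invariants in the principal series of $\mathbf L$ induced from the tautological character $\chi$ with values in $\bbC[\La]/\mathfrak a$. Here $1$ corresponds to the standard function supported on $(\mathbf B\cap\mathbf L)\calI_L$. So it suffices to check the claims on this vector.

By induction in stages, we are then in the principal series of $\mathbf G$. Its standard basis satisfies $\theta_\nu\varphi_1=\chi(\nu)\varphi_1$ and $\tau_{y^{-1}}\varphi_1=\varphi_y$ for all $y\in W$ \cite[\S1]{HKP10}. This gives the first two claims. For the third, put $v_k=s_1\cdots s_k$ and $\mathbf B_k=v_k\mathbf Bv_k^{-1}$. Let $\varphi^{(k)}\in\Ind_{\mathbf B_k}^{\mathbf G}\chi$ be the invariant function supported on $\mathbf B_kv_k\calI$ with value $1$ at $v_k$. The operator $\calA_\fC$ is the product of the rank one operators from $\mathbf B_k$ to $\mathbf B_{k-1}$. By \cite[Theorem 3.4]{C80} (see also \cite[\S1]{HKP10}), these are $\bbH$-linear and send
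\[\varphi^{(k)}\longmapsto q^{-1}\Big(\tau_{\al_k}-\frac{q-1}{1-\chi(\be_k)}\Big)\varphi^{(k-1)}.\]
Composing them gives \eqref{eq:inter}.

The first two claims and Corollary \ref{cor:ind} give $\Psi_+$ and (1). The same argument for $B_LU_\fC$ gives $\Psi_\fC$. Under the assumption in (2), the classes $1-\theta_\be$ and $q-\theta_\be$ with $\be\notin\Sigma_I$ are invertible near $t$. By \eqref{eq:d}, so are the diagonal restrictions of the stable envelopes, for every chamber. By triangularity and Lemma \ref{lem:inj}, $K_\fC=K_T(X)$ near $t$. Both sides of the formula in (2) are $\bbH$-linear. By Theorem \ref{thm:R} and \eqref{eq:inter}, they agree on the generators $\varphi_{\fC,v}(m)$.
\end{proof}

\end{document}
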